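\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\dn}{\mathrm{d}_{\fn}}
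\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\begin{center}
{\Large\bf Every T-duality is Poisson--Lie:\\[2pt]
a Universal Double for Courant Algebroids}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Poisson--Lie T-duality produces Courant algebroid relations compatible with generalized metrics. We prove a converse. For each signature there is one explicit infinite-dimensional quadratic Lie algebra $\fd$, built from two free Lie algebras, with two universal properties. Every Courant algebroid with a generalized metric is, globally and uniquely, a dressing coset of $\fd$. Every Lagrangian generalized isometry is, in a unique way, an equivariant Poisson--Lie T-duality for $\fd$. No symmetry, regularity of the anchor or compactness is assumed. It follows that formal transitive backgrounds are classified by coisotropic subalgebras of $\fd$, and their T-dualities by one linear condition on a pair of subalgebras. Up to gauge transformations, the generalized Ricci flow becomes the linear flow generated by a single derivation of $\fd$.
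\end{abstract}

\section{Introduction}
T-duality identifies string backgrounds whose Riemannian geometries can be very different, and Courant algebroids have become a standard language for it \cite{Letters,CG}. The classical constructions start from a symmetry. In the Poisson--Lie T-duality of Klimčík and Ševera \cite{KS95}, one takes a quadratic Lie algebra with two Lagrangian subalgebras and compares the two homogeneous spaces. Dividing both by a subgroup with isotropic Lie algebra gives the \emph{dressing cosets} \cite{KS96}, and their duality is also called equivariant Poisson--Lie T-duality \cite{SV}. Mirror symmetry aside, dressing cosets are described in \cite{BHPZ} as the basis of the most general known classes of T-dualities.

There is also a definition which mentions no symmetry. Vysoký \cite{Vys}, following notes of Ševera, introduced \emph{generalized isometries}, the Courant algebroid relations preserved by a pair of generalized metrics. He showed that Poisson--Lie T-duality is a Lagrangian generalized isometry. De Fraja, Marotta and Szabo based their definition of T-duality on this notion. Under invariance assumptions they proved existence of duals and compatibility with the generalized Ricci flow \cite{DMS1,DMS2}, see also \cite{DMS3}. For exact Courant algebroids, the same condition describes the classical topological defects of Kapustin and Setter \cite{KapSet} and the canonical transformations of Alvarez \cite{Alv}, who gave evidence that there are dualities beyond the Poisson--Lie ones.

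The basic question is therefore what a general T-duality looks like, and whether a Lie algebra always stands behind it. We show that one does, and that it is always the same one. In this paper, a \emph{background} is a Courant algebroid with a generalized metric, and a \emph{T-duality} is a Lagrangian generalized isometry. For each signature we construct a graded quadratic Lie algebra $\fd$, the \emph{universal double}, with an isotropic subalgebra $\ff$ and a corresponding group $F$. Our results are the following.

(i) Every background is a dressing coset of $\fd$. It is the reduction by $F$ of an action Courant algebroid $\fd\times P$, and the principal $F$-bundle $P$ with its $\fd$-action is unique up to a unique isomorphism (Theorem \ref{thm_universal}). This is a smooth and global statement about arbitrary Courant algebroids.

(ii) Every T-duality is an equivariant Poisson--Lie T-duality. T-dualities between two backgrounds are in bijection with the $\fd$-invariant principal $F$-subbundles of $P_1\times P_2$ (Theorem \ref{thm_lift}). This is again smooth and global.

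(iii) Formal germs of transitive backgrounds correspond to $F$-orbits of closed coisotropic subalgebras $\fh\subseteq\fd$ with $\fh\cap\ff=0$. The exact backgrounds correspond to the Lagrangian subalgebras. Two germs are T-dual if and only if
\[
\ff\cap(\fh_1+g\fh_2)=0\quad\text{for some } g\in F,
\]
and these elements $g$ parametrize the transitive T-dualities (Theorem \ref{thm_class}). Thus the coisotropic extension of Poisson--Lie T-duality suggested in \cite[Subsection 4.4]{Vys} is, in its equivariant form, the general case.

(iv) Up to gauge transformations, the generalized Ricci flow of any background is the linear flow generated by one derivation $\delta$ of $\fd$ (Theorem \ref{thm_flow}). This includes the ordinary Ricci flow. A formal exact background is a steady soliton if and only if its subalgebra is invariant under $\delta$ plus an inner derivation (Corollary \ref{cor_soliton}).

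The reason behind all four results is cohomological. The positive part of $\fd$ is a sum of two free Lie algebras, one for each chirality. Its third cohomology vanishes, so there are no obstructions. Its second cohomology consists exactly of the variations of the generalized metric, so there are no further choices.

Let us also state the limits of these results. Infinite dimension cannot be avoided (Example \ref{ex_curve}). Result (iii) concerns Taylor series, and we do not claim that a formal duality between given smooth backgrounds comes from a smooth one. We do not treat non-Lagrangian generalized isometries, such as Kaluza--Klein reductions, or the equivalence of quantum theories.

The closest earlier work comes from double field theory. Poláček and Siegel \cite{PS} adjoined the Lorentz generators and their duals to the generalized frame, and this grew into generalized Cartan geometry \cite{BHPZ,HHO,Osten}. Butter \cite{Butter} proposed to gauge the ambiguity of the Levi-Civita connection by a tower of further generators, dual to a free Lie superalgebra. He constructed a candidate algebra and analyzed the geometry through dimension two, leaving open whether the algebra is the right one. Our $\fd$ should be regarded as a bosonic form of his proposal with no dilaton fixed. What is new here is its universality, not the idea of the algebra. A related bracket on the dual of a free Lie algebra occurs in \cite{PR}. Our inductions are in the spirit of Tanaka prolongation \cite{Tanaka}, and (iii) is modeled on the realization theorem of \cite{GS}. Precursors of (iv) are recalled in Section \ref{sec_flow}.

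\textbf{Here is the plan of the paper.}

Section \ref{sec_double} introduces $\fd$ and says what a dressing coset and a Poisson--Lie T-duality mean for it. The essential notions are Definitions \ref{def_pres} and \ref{def_PL}.

In Section \ref{sec_local} we encode a dressing coset locally as a Courant algebroid morphism to $\fd$, and construct this morphism order by order. This is the technical core.

Section \ref{sec_lift} proves (ii) and deduces (i) by applying it to the identity relation. Section \ref{sec_class} contains the classification (iii) and examples, and Section \ref{sec_flow} proves (iv). Two purely algebraic proofs are postponed to Appendix \ref{sec_app}.

\section{The universal double}\label{sec_double}
We use the conventions of \cite{Vys}. A Courant algebroid $(E,\rho,\<\cdot,\cdot\>,[\cdot,\cdot])$ has a bracket for which $[\psi,\cdot]$ is a derivation of both the bracket and the pairing, and $[\psi,\psi']+[\psi',\psi]=\rho^*\dr\<\psi,\psi'\>$. One has $\rho\rho^*=0$. A bar denotes the change of sign of the pairing, and $\Delta$ denotes diagonals.

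A \textbf{background} is a Courant algebroid of constant signature together with a generalized metric. The latter is an orthogonal splitting $E=E_+\oplus E_-$ into a positive and a negative definite subbundle. We write $\tau=\pm1$ on $E_\pm$.

\begin{definition}
A \textbf{T-duality} $R:E_1\dra E_2$ between backgrounds over $M_1$ and $M_2$ is an involutive subbundle $R\subseteq E_1\times\ol E_2$, supported on a non-empty embedded submanifold $S\subseteq M_1\times M_2$, such that $R=R^\perp$, $\rho(R)\subseteq TS$ and $(\tau_1\times\tau_2)R=R$. It is \textbf{transitive} if $\rho(R)=TS$.
\end{definition}

If $(0,e)\in R$, then $(0,\tau_2e)\in R$, so $\<e,\tau_2e\>=0$ and $e=0$. The same holds for the other factor. Counting ranks, each fiber of $R$ is the graph of an isometry intertwining $\tau_1$ and $\tau_2$. We may thus fix, once and for all, a quadratic vector space $V=V_+\oplus V_-$ modeling the fibers of all our backgrounds.

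\subsection{The Lie algebra}
Let $\mathrm{L}(W)$ denote the free Lie algebra on $W$, graded by word length. Consider the direct sum of Lie algebras
\[
\fn=\mathrm{L}(V_+)\oplus \mathrm{L}(V_-)=\bigoplus_{k\geq1}\fn_k,\qquad \fn_1=V .
\]
Put $\fd_k=\fn_k$ for $k\geq 1$ and $\fd_{2-k}=\fn_k^*$ for $k\geq2$, and define
\[
\ff=\prod_{i\leq0}\fd_i,\qquad \fd=\ff\oplus\fn,\qquad \fd_{\leq j}=\prod_{i\leq j}\fd_i .
\]
The form on $V$ and the dualities between $\fn_k$ and $\fn_k^*$ define a non-degenerate symmetric pairing on $\fd$, with $\<\fd_i,\fd_j\>=0$ unless $i+j=2$. It identifies $\fd_{\leq1-j}$ with the full dual of $\fd/\fd_{\leq j}$. In particular,
\begin{equation}\label{eq_dual}
\ff^\perp=\ff\oplus V=(\fd/\ff)^*=\fn^*,\qquad \ff=(\fd/\ff^\perp)^* .
\end{equation}
We write $a_V$ for the $V$-component of $a\in\fd$. The two summands of $\fn$ give an orthogonal splitting $\fd=\fd^+\oplus\fd^-$.

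\begin{prop}\label{prop_algebra}
The bracket of $\fn$ extends to a graded Lie bracket on $\fd$, computed termwise on infinite sums, which leaves the pairing invariant. The subspaces $\fd^\pm$ are ideals. The group $K=\mathrm{O}(V_+)\times\mathrm{O}(V_-)$ acts by automorphisms, and $\ad$ identifies $\fd_0$ with its Lie algebra.
\end{prop}

The proof is in Appendix \ref{sec_app}. We call $\fd$ the \textbf{universal double}. Its isotropic subalgebra $\ff$ is the Lie algebra of the group $F=K\ltimes\exp(\fd_{\leq-1})$. This group is the inverse limit of the finite-dimensional Lie groups $F_k=F/\exp(\fd_{\leq-k-1})$. It acts on $\fd$ by orthogonal automorphisms, and on $\ff^\perp/\ff=V$ through $K$.

A \textbf{cochain} is an alternating multilinear form on $\fn$. Its component $\beta_k$ of \textbf{weight} $k$ is its restriction to homogeneous arguments of total degree $k$. We say that $\beta$ has weight $\geq k$ if all lower components vanish. We write $\beta\equiv_k\beta'$ if the two cochains agree in all weights $\leq k$. The Chevalley--Eilenberg differential $\dn$ preserves weights. Our signs are
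\[
\dn\xi(x,y)=-\<\xi,[x,y]\>,\qquad \dn\beta(x,y,z)=\beta(x,[y,z])+\beta(y,[z,x])+\beta(z,[x,y]).
\]

\begin{lemma}\label{lem_cohom}
Every closed $3$-cochain is exact. Every closed $2$-cochain of pure weight $k\geq3$ equals $\dn\xi$ for a unique $\xi\in\fd_{2-k}$. The same holds for $k=2$ if the cochain vanishes on $V_+\times V_-$.
\end{lemma}
\begin{proof}
The cohomology of $\mathrm{L}(W)$ is $\R$ in degree $0$, $W^*$ in degree $1$ and zero otherwise \cite[Section 7.2]{Weibel}. By the Künneth formula, $H^1(\fn)=V^*$ has weight $1$, $H^2(\fn)=V_+^*\otimes V_-^*$ has weight $2$, and $H^3(\fn)=0$.
\end{proof}

Cochains of a given weight form a finite-dimensional space. Primitives can therefore be chosen linearly, and so smoothly in any parameters.

\subsection{Dressing cosets}
A map into $\fd$ is called smooth if it takes values locally in some $\fd_{\leq j}$ and all its components are smooth. A map into $F$ is smooth if its projections to all $F_k$ are. A principal $F$-bundle $P$ is then an inverse limit of ordinary principal $F_k$-bundles. Smooth functions on $P$ are those locally pulled back from one of these bundles, and vector fields are derivations of this sheaf. Locally, each smooth function is killed by $\fd_{\leq -k}$ for large $k$. Hence only finite sums occur in the calculations below.

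\begin{definition}\label{def_pres}
A \textbf{dressing presentation} of a background $E$ over $M$ consists of
\begin{enumerate}[(i)]
\item a principal $F$-bundle $\varpi:P\to M$;
\item an isometry $P\times_FV\cong E$ taking $V_\pm$ to $E_\pm$;
\item an $F$-equivariant Lie algebra homomorphism $\#:\fd\to\mathfrak X(P)$ extending the infinitesimal action of $F$.
\end{enumerate}
We require every stabilizer $\fh_p=\{a\in\fd\mid\#_a(p)=0\}$ to be coisotropic, $\fh_p^\perp\subseteq\fh_p$. Representing local sections of $E$ by equivariant maps $P\to\ff^\perp$, we also require
\begin{align}
\rho(\psi)&=\varpi_*\#_\psi,\label{eq_anchor}\\
\<[\psi,\psi']_E,\psi''\>&=\<[\psi,\psi']_\fd+\#_\psi\psi'-\#_{\psi'}\psi,\psi''\>+\<\#_{\psi''}\psi,\psi'\>.\label{eq_bracket}
\end{align}
\end{definition}

The right-hand sides do not depend on the representatives, because $\#_\xi\psi=-[\xi,\psi]_\fd$ for $\xi\in\ff$. They are the anchor and the bracket of the action Courant algebroid $\fd\times P$ of \cite{LBM}, reduced by $F$ as in \cite{BCG}. Thus Definition \ref{def_pres} is the usual description of a dressing coset \cite{SV}, with $\fd$ in place of a finite-dimensional Lie algebra.

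\begin{definition}\label{def_PL}
Let $P_1$ and $P_2$ be dressing presentations of $E_1$ and $E_2$. A \textbf{Poisson--Lie correspondence} is a principal subbundle $\wt S\subseteq(P_1\times P_2)|_S$ over a submanifold $S\subseteq M_1\times M_2$, with structure group $\Delta F$, to which all vector fields $(\#_a,\#_a)$, $a\in\fd$, are tangent. Its \textbf{Poisson--Lie T-duality} is the subbundle
\[
R(\wt S)=\{([p_1,v],[p_2,v])\mid (p_1,p_2)\in\wt S,\ v\in V\}\subseteq E_1\times\ol E_2 .
\]
\end{definition}

For a finite-dimensional group $G$ with $F$ trivial, the choice $P_i=H_i\backslash G$ and $\wt S=P_1\times P_2$ gives the Poisson--Lie relation of \cite[Subsection 4.4]{Vys} without spectators. No spectators will be needed for $\fd$.

\section{Dressing cosets as Courant algebroid morphisms}\label{sec_local}
Throughout this section, $E$ is a background over $U$ with an adapted frame, that is, a smooth family of isometries $e:V\to E_m$ taking $V_\pm$ to $E_\pm$. Consider the product Courant algebroid $\EE=E\times\ol\fd$ over $U$. Its anchor is $\rho(\psi,a)=\rho(\psi)$, its pairing is $\<\psi,\psi'\>-\<a,a'\>$, and
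\begin{equation}\label{eq_product}
[(\psi,a),(\psi',a')]=\big([\psi,\psi']-\rho^*\<\dr a,a'\>,\ [a,a']+\rho(\psi)a'-\rho(\psi')a\big).
\end{equation}
The verification of the axioms for a product is algebraic and does not use finite dimension.

We filter $\EE$ by subbundles $\EE_{\leq i}$, giving $E$ degree $1$. For sections $q=(\psi,a)$ of $\EE_{\leq i}$ and $q'=(\psi',a')$ of $\EE_{\leq j}$ we have
\begin{equation}\label{eq_filtration}
[q,q']-(0,[a,a'])\in\Gamma(\EE_{\leq i+j-1}).
\end{equation}
Indeed, $\psi\neq0$ forces $i\geq1$, $\psi'\neq0$ forces $j\geq1$, and $\<\dr a,a'\>\neq0$ forces $i+j\geq2$.

\subsection{Lagrangian subbundles and cochains}
For $x\in\fn$ and $b\in\ff^\perp=\fn^*$, put
\[
\iota(x)=(e(x_V),x),\qquad \nu(b)=(\tfrac12e(b_V),\tfrac12b_V-b).
\]
Both maps preserve the filtration and have isotropic images. Moreover $\<\nu(b),\iota(x)\>=\<b,x\>$ and $\EE=\iota(\fn)\oplus\nu(\fn^*)$. A smooth family $\alpha$ of $2$-cochains on $U$ thus defines a subbundle $Q_\alpha=Q_\alpha^\perp$, spanned by the sections
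\[
s_x=\iota(x)+\nu(\alpha(x,\cdot)),\qquad x\in\fn .
\]
As for any isotropic subbundle, $\<[q,q'],q''\>$ is tensorial and alternating on sections of $Q_\alpha$. So $Q_\alpha$ is involutive if and only if the $3$-cochain
\[
T_\alpha(x,y,z)=\<[s_x,s_y],s_z\>
\]
vanishes. In that case $Q_\alpha$ is a Courant algebroid morphism from $E$ to $\fd$ over the constant map.

We always take $\alpha$ of weight $\geq3$. Then $s_x-\iota(x)\in\EE_{\leq i-1}$ for $x\in\fn_i$. By (\ref{eq_filtration}), for $x\in\fn_i$ and $y\in\fn_j$ we can write
\begin{equation}\label{eq_mu}
[s_x,s_y]=s_{\mu(x,y)}+\nu(T_\alpha(x,y,\cdot)),\qquad \mu(x,y)=[x,y]+(\text{terms of degree}<i+j),
\end{equation}
where $\mu(x,y)$ is an $\fn$-valued function.

\begin{lemma}\label{lem_linear}
A subspace $Q\subseteq\EE_m$ equals $Q_\alpha$ for some $\alpha$ of weight $\geq3$ if and only if
\begin{equation}\label{eq_Qc}
Q=\{(e(v),\sigma(v)+a)\mid v\in V,\ a\in\fc^\perp\}
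\end{equation}
for a coisotropic complement $\fc$ of $\ff$ in $\fd$. Here $\sigma(v)$ is the unique element of $\fc\cap(v+\ff)$. In this case $\fc=\fc^{\perp\perp}=\sigma(V)\oplus\fc^\perp$.

Moreover, every subspace $Q=Q^\perp$ which projects bijectively onto $\fd/\ff$ has the form (\ref{eq_Qc}) for a unique isometry $e:V\to E_m$.
\end{lemma}
\begin{proof}
Let $\fc$ be any complement of $\ff$. By (\ref{eq_dual}), every functional on $\fc$ is represented by a unique element of $\ff^\perp$. Hence $\fd=\fc^\perp\oplus\ff^\perp$. It follows that $\fc^{\perp\perp}\cap\ff=0$, so $\fc^{\perp\perp}=\fc$. If $\fc$ is coisotropic, it also follows that $\fc=\sigma(V)\oplus\fc^\perp$.

Next we prove the last claim. Let $\fc$ be the image of $Q$ in $\fd$, and define $e$ by $(e(v),\sigma(v))\in Q$. Since $0\times\fc^\perp\subseteq Q^\perp=Q$, the space $\fc$ is coisotropic and (\ref{eq_Qc}) holds. The map $e$ preserves the pairing because $Q$ is isotropic. If $\psi\perp e(V)$, then $(\psi,0)\in Q^\perp=Q$, so $\psi=0$. Hence $e$ is onto.

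This applies to $Q_\alpha$, because the $\fd$-component of $s_x$ is $x$ plus terms of lower degree. The resulting isometry is the given frame, since $s_v=(e(v),v-\alpha(v,\cdot))$ with $\alpha(v,\cdot)\in\ff$.

Conversely, the space (\ref{eq_Qc}) is isotropic. Its projection to $\fn$ along $\nu(\fn^*)$ sends $(e(v),\sigma(v))$ to $v$, and sends $(0,a)$ to an element congruent to $a$ modulo $\ff^\perp$. This projection is therefore bijective, and $Q=Q_\alpha$ for a $2$-cochain $\alpha$. For $v,w\in V$ we get $\alpha(v,w)=\<(e(v),\sigma(v)),\iota(w)\>=0$.
\end{proof}

We write $\sigma(v)=v+\sigma_0(v)+\sigma_{-1}(v)+\dots$ for the homogeneous components. As $\dr\sigma(v)$ takes values in $\ff$, formula (\ref{eq_product}) gives
\begin{equation}\label{eq_T3}
T_\alpha(u,v,w)=\<[e(u),e(v)],e(w)\>-\<[\sigma(u),\sigma(v)],\sigma(w)\>,\qquad u,v,w\in V.
\end{equation}

\begin{prop}\label{prop_dictionary}
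Dressing presentations of $E$, together with a section $\gamma:U\to P$ inducing the frame $e$, correspond bijectively (up to isomorphism) to smooth families $\alpha$ of weight $\geq3$ with $T_\alpha=0$. An element $a\in\fd$ lies in $\fc$ if and only if $\#_a$ is tangent to $\gamma(U)$, and
\begin{equation}\label{eq_action}
\#_a(\gamma(m))=\gamma_*\rho(\psi)\qquad\text{for all }(\psi,a)\in (Q_\alpha)_m .
\end{equation}
\end{prop}
\begin{proof}
Consider first an equivariant linear map $\#:\fd\to\mathfrak X(U\times F)$ extending the action of $\ff$. Let $\fc_m$ consist of those $a$ for which $\#_a(\gamma(m))$ is tangent to $\gamma(U)$, and write $\#_a=\gamma_*r(a)$ for $a\in\fc_m$. Then $\fc$ is a smooth family of complements of $\ff$. By equivariance, the pair $(\fc,r)$ determines $\#$ and can be prescribed arbitrarily.

The stabilizer at $\gamma(m)$ is $\fh=\ker r\subseteq\fc$. If it is coisotropic, then $\fc^\perp\subseteq\fh^\perp\subseteq\fh\subseteq\fc$. Condition (\ref{eq_anchor}) then says that $r(\sigma(v)+a)=\rho(e(v))$ for $a\in\fc^\perp$. Conversely, if $\fc$ is coisotropic and $r$ is given by this formula, then $\fh$ is coisotropic, because $\fc^{\perp\perp}=\fc$ and $\ker\rho$ is coisotropic. By Lemma \ref{lem_linear}, maps $\#$ with coisotropic stabilizers satisfying (\ref{eq_anchor}) thus correspond to families $\alpha$ of weight $\geq3$, and (\ref{eq_action}) holds.

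The difference of the two sides of (\ref{eq_bracket}) is tensorial and $F$-invariant. Evaluate it along $\gamma$ on the sections $e(v)$, represented by $\sigma(v)$. The result is (\ref{eq_T3}). So (\ref{eq_bracket}) holds if and only if $T_\alpha$ vanishes on $V\times V\times V$.

It remains to examine $\kappa(a,b)=[\#_a,\#_b]-\#_{[a,b]}$. It is equivariant and vanishes for $a\in\ff$, so it suffices to test it on $\fc$ along $\gamma$. Let $q=(\psi,a)$ and $q'=(\psi',a')$ be sections of $Q_\alpha$, and let $b$ be the $\fd$-component of $[q,q']$. Extending $a$ and $a'$ equivariantly and using (\ref{eq_action}), we find along $\gamma$
\[
\gamma_*[\rho(\psi),\rho(\psi')]=\#_b+\kappa(a,a').
\]
If $Q_\alpha$ is involutive, then (\ref{eq_action}) applied to $[q,q']$ gives $\kappa=0$. Conversely, $\kappa=0$ implies $b\in\fc$. Then $\<[q,q'],q''\>=0$ whenever one of the arguments lies in $0\times\fc^\perp$. By (\ref{eq_Qc}), this and (\ref{eq_bracket}) together give $T_\alpha=0$.
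\end{proof}

\subsection{Leading terms}
We need to know, to leading order, how $T_\alpha$ depends on $\alpha$, which identity it satisfies, and how $\alpha$ depends on $\gamma$. In all three cases the answer is given by $\dn$.

\begin{lemma}\label{lem_variation}
Let $\beta$ be a smooth family of $2$-cochains of weight $\geq k\geq3$, and put $b_x=\nu(\beta(x,\cdot))$. Then
\begin{equation}\label{eq_linearized}
\<[b_x,s_y],s_z\>+\<[s_x,b_y],s_z\>+\<[s_x,s_y],b_z\>=\dn\beta(x,y,z)
\end{equation}
for homogeneous $x,y,z$ of total degree $\leq k$. Moreover, $T_{\alpha+\beta}\equiv_kT_\alpha+\dn\beta$.
\end{lemma}
\begin{proof}
By (\ref{eq_filtration}), $\<[q,q'],q''\>$ vanishes if the filtration degrees of the three sections add up to less than $2$. If they add up to $2$, it equals $-\<[a,a'],a''\>$ and is thus cyclically symmetric.

For $x\in\fn_i$ we have $s_x\in\EE_{\leq i}$ and $b_x\in\EE_{\leq i+2-k}$. So both sides of (\ref{eq_linearized}) vanish in total degree $<k$. In total degree $k$, the third term equals $\beta(z,[x,y])$ by (\ref{eq_mu}), and the other two are its cyclic permutations. This proves (\ref{eq_linearized}).

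The remaining terms of $T_{\alpha+\beta}-T_\alpha$ contain at least two of the sections $b$. In total degree $\leq k$ their filtration degrees add up to at most $4-k<2$, so they vanish.
\end{proof}

\begin{lemma}\label{lem_bianchi}
If $T_\alpha$ has weight $\geq k$, then $\dn(T_\alpha)_k=0$.
\end{lemma}
\begin{proof}
Take homogeneous $x^1,\dots,x^4\in\fn$ of total degree $k$. Abbreviate $s_a=s_{x^a}$, $\rho_a=\rho(s_a)$ and $T_{abc}=T_\alpha(x^a,x^b,x^c)$. Pair the identity $[s_1,[s_2,s_3]]=[[s_1,s_2],s_3]+[s_2,[s_1,s_3]]$ with $s_4$. Use $[[s_1,s_2],s_3]=-[s_3,[s_1,s_2]]+\rho^*\dr T_{123}$ and the invariance of the pairing. The result is
\begin{multline*}
\rho_1T_{234}-\rho_2T_{134}+\rho_3T_{124}-\rho_4T_{123}\\
=\<[s_1,s_2],[s_3,s_4]\>-\<[s_1,s_3],[s_2,s_4]\>+\<[s_1,s_4],[s_2,s_3]\>.
\end{multline*}
The left-hand side vanishes, since each $T_{abc}$ has arguments of total degree $<k$. By (\ref{eq_mu}),
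\[
\<[s_1,s_2],[s_3,s_4]\>=T_\alpha([x^1,x^2],x^3,x^4)+T_\alpha([x^3,x^4],x^1,x^2),
\]
because the lower terms of $\mu$ do not contribute. The other two pairings are similar. Hence the right-hand side is $-\dn T_\alpha(x^1,\dots,x^4)$.
\end{proof}

\begin{lemma}\label{lem_gauge}
Let $\alpha$ and $\alpha'$ correspond to sections $\gamma$ and $\gamma'=\gamma\exp(\xi)$ of one dressing presentation, where $\xi:U\to\fd_{\leq2-k}$ is smooth and $k\geq3$. Then $\alpha'\equiv_k\alpha-\dn\xi$.
\end{lemma}
\begin{proof}
Both sections induce the same frame. Put $g=\exp(\xi)$ and $\theta=\dr g\,g^{-1}$, a $1$-form with values in $\fd_{\leq2-k}$. The vector $\gamma'_*X$ is the right translate by $g$ of $\gamma_*X+\#_{\theta(X)}$. By (\ref{eq_action}), $\fc'$ therefore consists of the $\fd$-components of $G(Q_\alpha)$, where
\[
G(\psi,a)=\big(\psi+\rho^*\<\theta,a\>,\ g^{-1}(a+\theta(\rho(\psi)))\big).
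\]
The bundle automorphism $G$ is orthogonal, since $\rho\rho^*=0$ and $\ff$ is isotropic. It maps $s_v$ into $\{e(v)\}\times(v+\ff)$. Hence $G(Q_\alpha)=Q_{\alpha'}$ by Lemma \ref{lem_linear}.

Let $x\in\fn_i$. Counting degrees as for (\ref{eq_filtration}), we get $G(s_x)=s_x-(0,[\xi,x])$ modulo $\EE_{\leq i+1-k}$. In particular $G(s_x)=s'_{x'}$, where $x'-x$ has degree $<i$. For $y\in\fn_j$ with $i+j\leq k$ we obtain
\[
(\alpha'-\alpha)(x',y)=\<s'_{x'},s_y\>=\<[\xi,x],y\>=-\dn\xi(x,y).
\]
By induction on $i+j$, we may replace $x'$ with $x$ on the left.
\end{proof}

\begin{rem}\label{rem_product}
So far this section has not used Lemma \ref{lem_cohom}. It has used only the grading, the invariant pairing and (\ref{eq_dual}). Everything above therefore applies also to $\fd\oplus\ol\fd$, with the group $F\times F$ and the positive part $\fn\oplus\fn$.
\end{rem}

\subsection{Local existence}
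The component $\alpha_3$ carries the same information as $\sigma_0:V\to\fd_0$. It thus amounts to a Courant algebroid connection preserving $E_\pm$, namely
\begin{equation}\label{eq_connection}
\nabla_{e(u)}e(v)=e([\sigma_0(u),v]).
\end{equation}
For degree reasons, the last term of (\ref{eq_T3}) is the cyclic sum of $\<[\sigma_0(u),v],w\>$. So $(T_\alpha)_3$ is minus the torsion of $\nabla$, as defined in \cite[Section 6]{Vys}. A torsion-free connection preserving $E_\pm$ is called a \textbf{Levi-Civita connection}.

\begin{prop}\label{prop_local}
A background with an adapted frame has a dressing presentation. The Levi-Civita connection (\ref{eq_connection}) can be prescribed arbitrarily, and $\alpha$ can be chosen to depend smoothly on parameters.
\end{prop}
\begin{proof}
The $3$-cochain $T_0$ has weight $\geq3$. Suppose that $\alpha=\alpha_3+\dots+\alpha_{k-1}$ has been found such that $T_\alpha$ has weight $\geq k$. By Lemmas \ref{lem_bianchi} and \ref{lem_cohom}, there is a smooth $\alpha_k$ of weight $k$ with $\dn\alpha_k=-(T_\alpha)_k$. By Lemma \ref{lem_variation}, $T_{\alpha+\alpha_k}$ has weight $\geq k+1$. The same lemma shows that $T_\alpha=0$ for the infinite sum $\alpha=\sum_{k\geq3}\alpha_k$. Now apply Proposition \ref{prop_dictionary}. In the first step, any $\alpha_3$ with vanishing torsion may be used.
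\end{proof}

\section{Lifting generalized isometries}\label{sec_lift}
We can now prove the converse of Poisson--Lie T-duality.

\begin{theorem}\label{thm_lift}
Let $P_1$ and $P_2$ be dressing presentations of backgrounds $E_1$ and $E_2$. Then $\wt S\mapsto R(\wt S)$ is a bijection from the Poisson--Lie correspondences in $P_1\times P_2$ to the T-dualities $E_1\dra E_2$.
\end{theorem}
\begin{proof}
The bundle $P_1\times P_2$ is a dressing presentation of $E=E_1\times\ol E_2$ with respect to $\fd\oplus\ol\fd$. We use Section \ref{sec_local} as explained in Remark \ref{rem_product}.

\emph{Step 1: $R(\wt S)$ is a T-duality.} It is clearly Lagrangian and invariant under $\tau_1\times\tau_2$. Its anchor is tangent to $S$ by (\ref{eq_anchor}). Sections of $E$ with values in $R(\wt S)$ along $S$ are locally represented by maps with values in $\Delta\fd$ along $\wt S$. For three such sections, every term on the right of (\ref{eq_bracket}) vanishes on $\wt S$. Indeed, $\Delta\fd$ is an isotropic subalgebra, and it acts tangentially to $\wt S$. As $R(\wt S)$ is Lagrangian, it is involutive.

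\emph{Step 2: local lifts.} Let $R$ be any T-duality, supported on $S$. By a \emph{lift} of $R$ we mean a principal $\Delta F$-subbundle $\wt S$ over $S$ with $R(\wt S)=R$. We must show that exactly one lift is invariant, that is, a Poisson--Lie correspondence. It suffices to prove this locally, since unique local lifts glue. So we work in a small open set $U\subseteq M_1\times M_2$ with a retraction onto $S\cap U$.

In adapted frames of $E_1$ and $E_2$, the relation $R$ is the graph of a smooth map $S\to K$. Hence there is a section $\gamma$ of $P_1\times P_2$ over $U$ whose frame $e$ maps $\Delta V$ onto $R$ along $S$. Then $\wt S=\gamma(S)\Delta F$ is a lift. All other lifts arise by replacing $\gamma$ with $\gamma\cdot(\exp\xi,1)$ for a smooth $\xi:S\to\fd_{\leq-1}$, extended to $U$ by the retraction. Let $\alpha$ be the family of cochains on $\fn\oplus\fn$ corresponding to $\gamma$.

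Put $\Lambda=R\times\Delta\fd\subseteq\EE|_S$. Then $\Lambda=\iota(\Delta\fn)\oplus\nu(\Delta\ff^\perp)$, and $\Delta\ff^\perp$ is the annihilator of $\Delta\fn$ in $(\fn\oplus\fn)^*$. So for any cochain $\alpha$, at each point of $S$,
\begin{equation}\label{eq_inLambda}
s_x\in\Lambda\ \text{ for all }x\in\Delta\fn\quad\Longleftrightarrow\quad\alpha|_{\Delta\fn}=0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq_LambdaDirac}
\<[q,q'],q''\>|_S=0\quad\text{if $q,q',q''$ take values in $\Lambda$ along $S$.}
\end{equation}
To see this, use (\ref{eq_product}). The term $\<[\psi,\psi'],\psi''\>$ vanishes because $R$ is isotropic and involutive. The other terms vanish because $\rho(R)\subseteq TS$ and $\Delta\fd$ is an isotropic subalgebra.

\emph{Step 3: the lift $\gamma(S)\Delta F$ is invariant if and only if $\alpha|_{\Delta\fn}=0$ along $S$.} Suppose the restriction vanishes. By (\ref{eq_inLambda}), the elements $s_x$ with $x\in\Delta\fn$ have anchors in $\rho(R)\subseteq TS$. Their Lie algebra components span a complement of $\Delta\ff$ in $\Delta\fd$. By (\ref{eq_action}), this complement acts tangentially to $\gamma(S)$. Invariance follows by equivariance.

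Conversely, suppose the lift is invariant. Then $\Delta\fd=(\fc\cap\Delta\fd)\oplus\Delta\ff$ at each point of $S$. Let $Q'\subseteq Q_\alpha$ be the part lying over $\fc\cap\Delta\fd$. It contains $s_v$ for all $v\in\Delta V$. Since $Q_\alpha$ and $\Delta\fd$ are isotropic, the image of $Q'$ in $E$ is isotropic. This image contains the Lagrangian subspace $R$, so it equals $R$. Thus $Q'\subseteq\Lambda$.

It follows that the set $\{x\mid s_x\in Q'\}$ lies in $\Delta\fn$. It contains $\Delta V$ and maps onto $\Delta\fn/\Delta V$, so it is all of $\Delta\fn$. Now use (\ref{eq_inLambda}).

\emph{Step 4: existence.} Let $\beta$ be the restriction of $\alpha$ to $S$ and to $\Delta\fn\cong\fn$. It has weight $\geq3$. Suppose it has weight $\geq k$. Extend $\beta$ to a family $\hat\beta$ of cochains on $\fn\oplus\fn$ over $U$, using the retraction and the first projection $\fn\oplus\fn\to\fn$.

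Then $\alpha-\hat\beta$ vanishes on $\Delta\fn$ along $S$. By (\ref{eq_inLambda}) and (\ref{eq_LambdaDirac}), so does $T_{\alpha-\hat\beta}$. Lemma \ref{lem_variation} gives
\[
0=T_\alpha\equiv_kT_{\alpha-\hat\beta}+\dr_{\fn\oplus\fn}\hat\beta ,
\]
and restricting to $S$ and $\Delta\fn$ we get $\dn\beta_k=0$. By Lemma \ref{lem_cohom}, $\beta_k=\dn\xi$ for a smooth $\xi:S\to\fd_{2-k}$. Replace $\gamma$ with $\gamma\cdot(\exp\xi,1)$. By Lemma \ref{lem_gauge}, the new $\beta$ has weight $\geq k+1$.

The product of these corrections stabilizes in every $F_j$, so it converges to a smooth section over the same set $U$. By Lemma \ref{lem_gauge} again, the limit section has $\beta=0$. Its lift is invariant by Step 3.

\emph{Step 5: uniqueness.} Suppose both $\gamma$ and $\gamma\cdot(\exp\xi,1)$ define invariant lifts. If $\xi$ takes values in $\fd_{\leq2-k}$ with $k\geq3$, then Step 3 and Lemma \ref{lem_gauge} give $\dn\xi_{2-k}=0$. So $\xi_{2-k}=0$ by Lemma \ref{lem_cohom}. By induction, $\xi=0$.
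\end{proof}

\begin{rem}\label{rem_transitive}
Step 3 also shows that the vectors $(\#_a,\#_a)$ at a point of $\wt S$ project exactly onto $\rho(R)$. Hence $R$ is transitive if and only if $\fd$ acts transitively on $\wt S$, that is, spans its tangent spaces.
\end{rem}

\begin{theorem}\label{thm_universal}
Every background has a dressing presentation. It is unique up to a unique isomorphism of principal bundles which intertwines the $\fd$-actions and induces the identity on $E$.
\end{theorem}
\begin{proof}
Let $P$ and $P'$ be two presentations of $E$. The graphs of the isomorphisms in question are exactly the Poisson--Lie correspondences $\wt S\subseteq P\times P'$ with $R(\wt S)=\Delta E$. Since $\Delta E$ is a T-duality, Theorem \ref{thm_lift} gives exactly one.

Presentations exist locally by Proposition \ref{prop_local}. On overlaps they are uniquely isomorphic. These isomorphisms therefore satisfy the cocycle condition, and the local presentations glue.
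\end{proof}

\section{Classification and examples}\label{sec_class}
If the anchor of $E$ is onto, then $\fd$ acts transitively on $P$. One then expects the geometry to be determined by a single stabilizer. Without analyticity, this can hold only for Taylor series.

A \textbf{formal background} is a background over a formal disc. This means that smooth functions are replaced by formal power series in finitely many variables, and smooth maps into $\fd$ by power series with coefficients in $\fd$. A formal T-duality is supported on a formal submanifold through the origin. Sections \ref{sec_local} and \ref{sec_lift} use only algebraic operations, derivatives and a retraction, so they hold unchanged in this setting.

\subsection{Backgrounds as subalgebras}
Call a subalgebra $\fh\subseteq\fd$ \textbf{admissible} if $\fh^\perp\subseteq\fh=\fh^{\perp\perp}$ and $\fh\cap\ff=0$. A \textbf{marking} of a formal background is a point $p$ of its dressing presentation lying over the origin. By (\ref{eq_action}), $\fh_p$ is the preimage of $\ker\rho$ under $\fc\to\fc/\fc^\perp\cong E_0$. It is therefore admissible.

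\begin{theorem}\label{thm_class}
\begin{enumerate}[(i)]
\item The map $(E,p)\mapsto\fh_p$ is a bijection from isomorphism classes of marked transitive formal backgrounds to admissible subalgebras of $\fd$. Unmarked backgrounds correspond to $F$-orbits. The background is exact if and only if $\fh_p=\fh_p^\perp$.
\item Let $E_1$ and $E_2$ correspond to $\fh_1$ and $\fh_2$. The transitive formal T-dualities $E_1\dra E_2$ are in bijection with the elements $g\in F$ satisfying
\begin{equation}\label{eq_criterion}
\ff\cap(\fh_1+g\fh_2)=0 .
\end{equation}
The support has dimension $\dim M_1+\dim\fh_1/(\fh_1\cap g\fh_2)$. If there is no such $g$, there is no formal T-duality at all.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (ii). The $\Delta F$-orbits in $P_1\times P_2$ over the origin are represented by the points $p=(p_1,p_2g^{-1})$ with $g\in F$. The stabilizer of $p_2g^{-1}$ is $g\fh_2$, so after changing the marking we may take $g=1$. By Theorem \ref{thm_lift} and Remark \ref{rem_transitive}, we have two things to show. First, (\ref{eq_criterion}) is necessary for a Poisson--Lie correspondence to pass through $p$. Second, it implies that exactly one transitive correspondence does.

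Let $\xi=y_1-y_2\in\ff$ with $y_i\in\fh_i$. At $p$, the element $y_1$ acts by the vector $(0,\#_\xi)$. This is tangent to a $\Delta F$-subbundle only if $\xi=0$. So the condition is necessary.

Now assume (\ref{eq_criterion}) and put $\fl=\fh_1\cap\fh_2$. Then $(\ff+\fh_1)\cap(\ff+\fh_2)=\ff+\fl$. Hence the map
\begin{equation}\label{eq_immersion}
\fd/(\ff+\fl)\longrightarrow\fd/(\ff+\fh_1)\oplus\fd/(\ff+\fh_2)=T_0M_1\oplus T_0M_2
\end{equation}
is injective. Choose a complement $\fu$ of $\ff\oplus\fl$ in $\fd$. It is finite-dimensional, of the dimension stated in (ii). Let $\zeta$ be the identity map of $\fu$, viewed as a $\fd$-valued function on the formal disc in $\fu$. Define a map $\gamma$ from this disc to $P_1\times P_2$ by
\[
\gamma^*\phi=\sum_{k\geq0}\frac1{k!}(\#_\zeta^k\phi)(p),
\]
using the diagonal action. By (\ref{eq_immersion}), its projection to $M_1\times M_2$ embeds the disc as a formal submanifold $S$. Let $\wt S=\gamma(S)\Delta F$.

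Put $\theta=e^{-\zeta}\dr e^{\zeta}$, a $\fd$-valued $1$-form. The formula for $\gamma$ gives $\gamma_*X=\#_{\theta(X)}$, and shows that $e^{-\ad_\zeta}\fl$ acts by zero along $\gamma$. We also have $\fd=\theta(\fu)\oplus e^{-\ad_\zeta}\fl\oplus\ff$ over the power series ring, since this holds at the origin. So $\fd$ acts tangentially and transitively on $\wt S$. Any correspondence through $p$ contains the image of $\gamma$, because $\fd$ preserves its ideal. A transitive one has a base of the same dimension as $S$, so it equals $\wt S$. This proves (ii).

We turn to (i). If $\fh_1=\fh_2$, then the above $S$ projects isomorphically onto $M_1$ and $M_2$. So $R(\wt S)$ is the graph of an isomorphism of marked backgrounds. This proves injectivity. The statement on exactness follows from $\fh_p/\fh_p^\perp\cong\ker\rho/(\ker\rho)^\perp$.

For surjectivity, let $\fh$ be admissible. By (\ref{eq_dual}), a functional vanishing on $\fh^\perp+\ff^\perp$ is an element of $\fh^{\perp\perp}\cap\ff=0$. Hence $\fh^\perp+\ff^\perp=\fd$. So $\fh\oplus\ff$ has a finite-dimensional complement $\fu$. Moreover $\fh=\fh^\perp+(\fh\cap\ff^\perp)$, and $\fh\cap\ff^\perp$ injects into $V$. Thus $\fg=\fh/\fh^\perp$ is a finite-dimensional quadratic Lie algebra.

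Let $U$ be the formal disc in $\fu$, and let $E=(TU\oplus T^*U)\times\fg$ be the product Courant algebroid. The subbundle
\[
Q^0=\{(X,y+\fh^\perp,y)\mid X\in TU,\ y\in\fh\}\subseteq E\times\ol\fd
\]
is Lagrangian, and it is involutive because its constant sections are closed under the bracket. With $\zeta$ as before, consider $N=[(0,\zeta),\cdot\,]$. By (\ref{eq_product}),
\[
N(\psi,a)=\big(-\rho^*\<\dr\zeta,a\>,\ [\zeta,a]-\dr\zeta(\rho(\psi))\big).
\]
This is a skew bundle map and a derivation of the bracket, with $\rho N=0$. Its cube vanishes at the origin, so $e^N$ converges as a power series and is an automorphism of $\EE$.

Hence $Q=e^NQ^0$ is Lagrangian and involutive. At the origin, the $\fd$-component of $e^N(X,y+\fh^\perp,y)$ is $y-X$. So $Q$ projects bijectively onto $\fd/\ff$ at the origin, and therefore over the power series ring. By Lemma \ref{lem_linear}, $Q$ determines a frame $e$, hence a generalized metric $E_\pm=e(V_\pm)$, and $Q=Q_\alpha$. Proposition \ref{prop_dictionary} gives a dressing presentation. By (\ref{eq_action}), its stabilizer at $\gamma(0)$ is $\fh$.
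\end{proof}

Taking Taylor series, (\ref{eq_criterion}) is in particular a necessary condition for a smooth T-duality to relate two given points. The theorem can also be used to construct duals, since in the simplest case the second subalgebra exists automatically.

\begin{cor}
Let an exact formal background over $M$ correspond to $\fh$. Let $\fl=\fh\cap a^\perp$, with $a\in\fd$, be a subalgebra of codimension one in $\fh$ such that $\fl^\perp\cap\ff=0$. Then $\fl$ determines an exact formal background and a transitive T-duality to it with $\dim S=\dim M+1$. Every such T-duality arises in this way.
\end{cor}
\begin{proof}
We have $\fl^\perp=\fh+\R a$, and $\fl^\perp/\fl$ is a hyperbolic plane. Its two isotropic lines are $\fh/\fl$ and $\fh'/\fl$, for a Lagrangian subspace $\fh'$. The skew action of $\fl$ on this plane preserves both lines. So $[\fl,\fh']\subseteq\fh'$, and $\fh'$ is a subalgebra. As $\fh+\fh'=\fl^\perp$, it is admissible and (\ref{eq_criterion}) holds with $g=1$. For the converse, take $\fl=\fh_1\cap g\fh_2$.
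\end{proof}

\subsection{Flat space}
\begin{example}
Let $E$ be the standard Courant algebroid over Euclidean $\R^n$, with a constant frame. Then $T_0=0$, so we may take $\alpha=0$. The stabilizer is $\fh=W\oplus[\fn,\fn]$, where $W\subseteq V$ corresponds to the covectors. Every $g\in K$ satisfies (\ref{eq_criterion}), because $\fh+g\fh\subseteq\fn$. These are the familiar $\mathrm O(n)\times\mathrm O(n)$ dualities of flat space.
\end{example}

The next example shows that Theorem \ref{thm_lift} has no finite-dimensional version, even if the Lie algebra may depend on the duality. Other nonlinear self-dualities of flat space were found in \cite[Part I, Section 8.3]{Alv}.

\begin{example}\label{ex_curve}
Let $Y\subseteq\R^2$ be an embedded smooth curve with non-vanishing curvature which is nowhere real analytic. Put $S=\{(x,y)\in\R^2\times\R^2\mid x-y\in Y\}$. Let $R$ consist of the pairs $(X+\lambda,X'+\lambda')$ with $(X,X')\in TS$ and
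\[
\lambda(Z)-\lambda'(Z')=X\cdot Z'-X'\cdot Z\qquad\text{for all }(Z,Z')\in TS .
\]
This is the standard Dirac structure of the submanifold $S$ equipped with the closed form $\sum_i\dr x^i\wedge\dr y^i$. It is spanned by
\[
(X-X^\flat,X-X^\flat),\qquad (\mathbf n+\mathbf n^\flat,\mathbf n+\mathbf n^\flat),\qquad(\mathbf t+\mathbf t^\flat,-\mathbf t-\mathbf t^\flat),
\]
where $X\in\R^2$ is arbitrary, and $\mathbf t$ and $\mathbf n$ are the tangent and the normal of $Y$ at $x-y$. These are eigenvectors of $\tau\times\tau$, and their anchors span $TS$. So $R$ is a transitive T-duality of the Euclidean plane.

Suppose that near some point $R$ arose as in Definition \ref{def_PL} from a finite-dimensional Lie algebra. Its actions on $P_1$, $P_2$ and $\wt S$ would be transitive, so these spaces would be locally homogeneous. Then both metrics and $S$ would be analytic in suitable coordinates on the two planes. Flat coordinates of an analytic flat metric are analytic, so $Y$ would contain an analytic arc. This is a contradiction.

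Spectators do not help. A spectator coordinate gives local functions with $\phi_1(x)=\phi_2(y)$ on $S$. Then $\dr\phi_1(x)$ annihilates all tangent lines of an arc of $Y$, so it vanishes.
\end{example}

\section{The universal double and the Ricci flow}\label{sec_flow}
Let $(u_i)$ be an orthonormal basis of $V_+$. Let $\delta$ be the derivation of $\fn$ given by
\[
\delta v=\sum_i[u_i,[u_i,v]]\quad(v\in V_+),\qquad \delta w=0\quad(w\in V_-).
\]
For $\xi\in\ff$, define $\delta\xi\in\ff^\perp=\fn^*$ by $\<\delta\xi,x\>=-\<\xi,\delta x\>$. The resulting operator on $\fd$ has degree $2$, takes values in $\fd^+$ and vanishes on $\fd_0$.

\begin{prop}\label{prop_delta}
The operator $\delta$ is a skew derivation of $\fd$.
\end{prop}

The proof is in Appendix \ref{sec_app}. By (\ref{eq_product}), the formula $\delta(\psi,a)=(0,\delta a)$ then defines a skew derivation of $\EE$.

The expression for $\delta v$ is the Yang--Mills operator. It was observed in \cite{HKK} that on a Riemannian frame bundle this operator encodes the Einstein equations. Infinite-dimensional Lie algebras were applied to the Ricci flow of surfaces in \cite{Bakas}. For a class of integrable $\sigma$-models, a linear form of the flow was conjectured by Costello, see \cite{Derry}.

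Let $\nabla$ be a Levi-Civita connection. For $\chi,\phi\in\Gamma(E_+)$ and $\phi'\in\Gamma(E_-)$, put $\mathcal R(\chi,\phi')=[\nabla_\chi,\nabla_{\phi'}]-\nabla_{[\chi,\phi']}$. The \textbf{generalized Ricci tensor} $\Ric(\phi',\phi)$ is the trace of $\chi\mapsto\mathcal R(\chi,\phi')\phi$ on $E_+$, see \cite{GF}.

Consider smooth families of generalized metrics $\tau_t$, of their Levi-Civita connections $\nabla^t$, and of sections $\psi_t\in\Gamma(E)$. They solve the \textbf{generalized Ricci flow} if
\begin{equation}\label{eq_flow}
\<\partial_t\phi+[\psi_t,\phi],\phi'\>=-2\Ric(\phi',\phi)
\end{equation}
for all time-dependent sections $\phi$ of $E_+$ and $\phi'$ of $E_-$. The section $\psi_t$ accounts for generalized diffeomorphisms and may be zero. For exact $E$ this is the one-loop renormalization group flow \cite{GF,SSV}. For a Riemannian metric $g_t$ with its usual connection, no $3$-form and $\psi_t=0$, it reads $\partial_tg_t=-2\Ric(g_t)$.

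\begin{lemma}\label{lem_ricci}
Let $T_\alpha=0$, and let $\nabla$ be the connection (\ref{eq_connection}). For $v\in V_+$ and $w\in V_-$,
\[
\Ric(e(w),e(v))=-\<\delta\sigma(v),\sigma(w)\>.
\]
\end{lemma}
\begin{proof}
Let $u\in V_+$. Since $[u,w]=0$, the $\fd$-component of $[s_u,s_w]\in\Gamma(Q_\alpha)$ lies in $\ff^\perp$. By (\ref{eq_Qc}) it equals $\sigma(y)$, where $e(y)=[e(u),e(w)]$. In degree $0$ this says
\[
\sigma_0(y)=\rho(e(u))\sigma_0(w)-\rho(e(w))\sigma_0(u)+[\sigma_0(u),\sigma_0(w)]+[u,\sigma_{-1}(w)]+[\sigma_{-1}(u),w].
\]
So $\mathcal R(e(u),e(w))$ acts as the element $-[u,\sigma_{-1}(w)]-[\sigma_{-1}(u),w]$ of $\fd_0$. The second term lies in $\fd^-$ and kills $V_+$. Hence
\[
\Ric(e(w),e(v))=-\sum_i\<[[u_i,\sigma_{-1}(w)],v],u_i\>=\sum_i\<\sigma_{-1}(w),[u_i,[v,u_i]]\>=-\<\sigma_{-1}(w),\delta v\>.
\]
The only other contributions to $\<\delta\sigma(v),\sigma(w)\>$ allowed by the grading are $\<\delta\sigma_0(v),\sigma_0(w)\>$ and $\<\delta\sigma_{-1}(v),w\>$. They vanish because $\delta\fd_0=0$ and $\delta\fd\subseteq\fd^+$.
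\end{proof}

\begin{theorem}\label{thm_flow}
Let $(\tau_t,\nabla^t,\psi_t)$ be smooth families as above, over an open set $U$ with adapted frames $e_t$. Let $Q_t=Q_{\alpha_t}\subseteq E\times\ol\fd$ be a smooth family of involutive subbundles inducing $\nabla^t$, as provided by Proposition \ref{prop_local}. Then (\ref{eq_flow}) holds if and only if there is a smooth family $\xi_t:U\to\ff$ such that the operator
\[
\mathcal D=\partial_t+2\delta+[(\psi_t,\xi_t),\cdot\,]
\]
preserves the time-dependent sections of $Q_t$.
\end{theorem}
\begin{proof}
For any $\xi_t$, the operator $\mathcal D$ obeys the Leibniz rule for the bracket and the pairing, acting on functions as $\partial_t+\rho(\psi_t)$. So $\beta(x,y)=\<\mathcal Ds_x,s_y\>$ is a $2$-cochain, and $\mathcal D$ preserves the sections of $Q_t$ if and only if $\beta=0$.

Let $v\in V_+$ and $w\in V_-$. All derivatives of $\sigma(v)$ and $\xi_t$ lie in $\ff$, and $\fd_0$ preserves $V_\pm$. Therefore (\ref{eq_product}) and Lemma \ref{lem_ricci} give
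\[
\beta(v,w)=\<\partial_te(v)+[\psi_t,e(v)],e(w)\>+2\Ric(e(w),e(v)).
\]
Thus (\ref{eq_flow}) says exactly that $\beta$ vanishes on $V_+\times V_-$. This proves one implication.

Now assume (\ref{eq_flow}) and start with $\xi_t=0$. Suppose $\beta$ has weight $\geq k\geq2$. We claim that $\beta_k=\dn\eta$ for a smooth $\eta$ with values in $\fd_{2-k}$. For $k=2$ this is the last statement of Lemma \ref{lem_cohom}.

For $k\geq3$, apply $\mathcal D$ to the identity $\<[s_x,s_y],s_z\>=0$. The section $\mathcal Ds_x$ differs from $\nu(\beta(x,\cdot))$ by a section of $Q_t$, which does not contribute because $Q_t$ is isotropic and involutive. So the left-hand side of (\ref{eq_linearized}) vanishes, and $\dn\beta_k=0$. The claim follows from Lemma \ref{lem_cohom}.

By (\ref{eq_filtration}), $\<[(0,\eta),s_x],s_y\>=\dn\eta(x,y)$ in total degree $\leq k$. Replacing $\xi_t$ with $\xi_t-\eta$ therefore gives $\beta$ weight $\geq k+1$. The corrections have decreasing degrees, so their sum converges in $\ff$. In the limit, $\beta=0$.
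\end{proof}

\begin{rem}
For $\psi_t=0$, the operator $\mathcal D$ is linear over $C^\infty(U)$, and $\xi_t$ is an infinitesimal gauge transformation. The stabilizer at a point $m$ is then transported by the derivations $-2\delta-\ad_{\xi_t(m)}$. Conversely, $Q_t=e^{-2t\delta}Q_0$ makes sense as a power series in $t$, and $\partial_t+2\delta$ preserves its sections. By Lemma \ref{lem_linear} it determines a frame $e_t$, which solves (\ref{eq_flow}) to all orders in $t$. In this sense the generalized Ricci flow is the map $\fh\mapsto e^{-2t\delta}\fh$. As for the heat equation, the series need not converge.
\end{rem}

A background is a \textbf{steady soliton} if (\ref{eq_flow}) has a solution in which the generalized metric, the connection and $\psi$ do not depend on $t$. For exact backgrounds this is the condition of one-loop scale invariance.

\begin{cor}\label{cor_soliton}
An exact formal background is a steady soliton if and only if its Lagrangian subalgebra $\fh$ is preserved by $\delta+\ad_a$ for some $a\in\fd$.
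\end{cor}
\begin{proof}
Conjugation by $F$ changes $\delta$ by an inner derivation, so the condition does not depend on the marking.

For a soliton, the proof of Theorem \ref{thm_flow} gives a time-independent section $b$ of $\EE$ such that $2\delta+[b,\cdot\,]$ preserves $\Gamma(Q)$. The anchor of $Q$ is onto, so after subtracting a section of $Q$ we may assume $\rho(b)=0$. Write $b=(\psi,2a)$. The operator is now a bundle map with values in $\ker\rho$. For $(\phi,y)\in Q\cap\ker\rho$, the $\fd$-component of the image is $2\delta y+2[a,y]$. By (\ref{eq_action}), $\delta+\ad_{a(0)}$ preserves $\fh$.

Conversely, use the model $Q=e^NQ^0$ from the proof of Theorem \ref{thm_class}, where now $\fg=0$. The derivation $2\delta+[(0,2a),\cdot\,]$ preserves $\Gamma(Q^0)$, so its conjugate by $e^N$ preserves $\Gamma(Q)$. Since
\[
e^N\delta e^{-N}=\delta-\Big[\frac{e^N-1}{N}(0,\delta\zeta),\ \cdot\ \Big],
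\]
this conjugate has the form $2\delta+[b,\cdot\,]$. After subtracting a section of $Q$, we have $b=(\psi,\xi)$ with $\xi$ valued in $\ff$. Now apply Theorem \ref{thm_flow}.
\end{proof}

\appendix
\section{Lie algebra supplement}\label{sec_app}
\begin{proof}[\textbf{Proof of Proposition \ref{prop_algebra}}]
We construct the bracket on $\fd^+$ and $\fd^-$ separately and take the direct sum. So we may assume that $\fn$ is free on $V$.

For $v\in V$, define an operator of degree $1$ on $\fd$ as follows. For $x\in\fn$, put $v\cdot x=[v,x]$. For $\xi\in\ff$, let $v\cdot\xi\in\ff^\perp=\fn^*$ be given by $\<v\cdot\xi,x\>=-\<\xi,[v,x]\>$. This operator is skew, because $[V,\fn]\perp\fn$ and $\ff^\perp\perp\ff$. As $\fn$ is free, these operators extend to a graded skew representation of $\fn$ on $\fd$. On $\fn$ it is the adjoint representation.

For $x\in\fn$ and $a\in\fd$, put $[x,a]=-[a,x]=x\cdot a$. For $\xi,\eta\in\ff$, define $[\xi,\eta]\in\fn^*$ by $\<[\xi,\eta],x\>=\<x\cdot\xi,\eta\>$. This vanishes for $x\in V$, so $[\xi,\eta]\in\ff$. The bracket is skew and graded, and it is computed termwise on infinite sums.

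The form $\<[a,b],c\>$ is alternating. Indeed, it vanishes if all three arguments lie in $\ff$. If one or two of them do, the claim follows from the definitions and the skewness of the representation. If none does, it vanishes for degree reasons. Consequently
\[
J(a,b,c,d)=\<[a,b],[c,d]\>+\<[b,c],[a,d]\>+\<[c,a],[b,d]\>
\]
is alternating, and $J(a,\cdot,\cdot,\cdot)=0$ if and only if $\ad_a$ is a derivation.

Since $\fn$ acts by a representation, $J$ vanishes when two arguments lie in $\fn$. It also vanishes on $V\times\ff\times\ff\times\ff$, because $[V,\ff]\subseteq\ff^\perp$ and $[\ff,\ff]\subseteq\ff$. So $\ad_v$ is a derivation for $v\in V$. Taking commutators, $\ad_x$ is a derivation for all $x\in\fn$. Finally, $J$ vanishes on four elements of $\ff$, as $\ff$ is isotropic and closed under the bracket. Hence $J=0$, which is the Jacobi identity.

The construction is $\mathrm O(V)$-equivariant. For $\xi\in\fd_0=\Lambda^2V^*$ we have $\<[\xi,v],w\>=\<\xi,[v,w]\>$, so $\xi\mapsto\ad_\xi|_V$ is an isomorphism onto $\mathfrak{so}(V)$. A skew derivation of degree $0$ is determined by its restriction to $V$. So $\ad_\xi$ is the infinitesimal action of the corresponding element of $\mathfrak{so}(V)$.
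\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop_delta}}]
The operator $\delta$ is skew by its definition, since $\delta\fn\perp\fn$ and $\delta\ff\perp\ff$. Hence
\[
B(a,b,c)=\<\delta[a,b]-[\delta a,b]-[a,\delta b],c\>
\]
is alternating. On homogeneous elements it vanishes unless the degrees add up to $0$. It vanishes if two arguments lie in $\fn$. It also vanishes if one argument lies in $\fd_0$, because $\delta$ commutes with $K$ and kills $\fd_0$.

Let $v\in V$. If the degrees of $b$ and $c$ add up to $-1$, then one of them lies in $\fn$ or in $\fd_0$. So $B(v,\cdot,\cdot)=0$, that is, $[\delta,\ad_v]=\ad_{\delta v}$. As $V$ generates $\fn$ and $\delta$ is a derivation of $\fn$, we get $B(x,\cdot,\cdot)=0$ for all $x\in\fn$. Finally, three homogeneous elements of $\ff$ of total degree $0$ all lie in $\fd_0$. Hence $B=0$.
\end{proof}

\begin{thebibliography}{99}\small
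\bibitem{Alv} O. Alvarez, \emph{Target space duality I: General theory} and \emph{II: Applications}, arXiv:hep-th/0003177 and arXiv:hep-th/0003178.
\bibitem{Bakas} I. Bakas, \emph{Ricci flows and infinite dimensional algebras}, arXiv:hep-th/0312274.
\bibitem{BCG} H. Bursztyn, G. Cavalcanti, M. Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007).
\bibitem{Butter} D. Butter, \emph{Exploring the geometry of supersymmetric double field theory}, arXiv:2101.10328.
\bibitem{BHPZ} D. Butter, F. Hassler, C. N. Pope, H. Zhang, \emph{Consistent truncations and dualities}, arXiv:2211.13241.
\bibitem{CG} G. Cavalcanti, M. Gualtieri, \emph{Generalized complex geometry and T-duality}, arXiv:1106.1747.
\bibitem{DMS1} T. C. De Fraja, V. E. Marotta, R. J. Szabo, \emph{T-dualities and Courant algebroid relations}, arXiv:2308.15147.
\bibitem{DMS2} T. C. De Fraja, V. E. Marotta, R. J. Szabo, \emph{Courant algebroid relations, T-dualities and generalised Ricci flow}, arXiv:2502.02318.
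\bibitem{DMS3} T. C. De Fraja, V. E. Marotta, R. J. Szabo, \emph{Generalised complex and spinor relations}, arXiv:2603.10819.
\bibitem{Derry} R. Derryberry, \emph{Lax formulation for harmonic maps to a moduli of bundles}, arXiv:2106.09781.
\bibitem{GF} M. Garcia-Fernandez, \emph{Ricci flow, Killing spinors, and T-duality in generalized geometry}, Adv. Math. 350 (2019), arXiv:1611.08926.
\bibitem{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964).
\bibitem{HKK} M. Hanada, H. Kawai, Y. Kimura, \emph{Describing curved spaces by matrices}, arXiv:hep-th/0508211.
\bibitem{HHO} F. Hassler, O. Hulík, D. Osten, \emph{Current algebra and generalised Cartan geometry}, arXiv:2409.00176.
\bibitem{KapSet} A. Kapustin, K. Setter, \emph{Geometry of topological defects of two-dimensional sigma models}, arXiv:1009.5999.
\bibitem{KS95} C. Klimčík, P. Ševera, \emph{Dual non-Abelian duality and the Drinfeld double}, Phys. Lett. B 351 (1995).
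\bibitem{KS96} C. Klimčík, P. Ševera, \emph{Dressing cosets}, Phys. Lett. B 381 (1996).
\bibitem{LBM} D. Li-Bland, E. Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009).
\bibitem{Osten} D. Osten, \emph{Generalised Cartan geometry}, arXiv:2605.21809.
\bibitem{PR} K. Pohlmeyer, K.-H. Rehren, \emph{Algebraic properties of the invariant charges of the Nambu--Goto theory}, Commun. Math. Phys. 105 (1986).
\bibitem{PS} M. Poláček, W. Siegel, \emph{Natural curvature for manifest T-duality}, JHEP 01 (2014) 026.
\bibitem{Letters} P. Ševera, \emph{Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265.
\bibitem{SV} P. Ševera, F. Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Commun. Math. Phys. 375 (2020).
\bibitem{SSV} J. Streets, C. Strickland-Constable, F. Valach, \emph{Ricci flow on Courant algebroids}, arXiv:2402.11069.
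\bibitem{Tanaka} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970).
\bibitem{Vys} J. Vysoký, \emph{Hitchhiker's guide to Courant algebroid relations}, arXiv:1910.05347.
\bibitem{Weibel} C. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.
\end{thebibliography}
\end{document}
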